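\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Asymptotic Envy-Freeness for Chores under Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents share $m$ chores, with additive disutilities sampled independently from a distribution on $[0,1]$.
Manurangsi and Suksompong proved that $m\ge 2n$ chores make an envy-free allocation likely if the distribution has a density bounded above and below by positive constants.
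We remove this assumption.
For every distribution, we determine up to a constant factor the number of chores from which on an envy-free allocation is likely.
For a wide class of distributions that contains theirs, we determine the number of chores per agent up to a factor of $1+o(1)$ and rounding.
The threshold can be exactly $2n$, $3n$, or any larger multiple of $n$, with existence failing for one chore fewer, and it can be as large as $\Theta(n\log n)$.
When $n$ divides $m$, we show that $m\ge 2n$ suffices for every distribution.
\end{abstract}

\section{Introduction}

A division of chores is \emph{envy-free} if each agent finds her own share no more burdensome than anyone else's.
Indivisible chores do not always admit such a division, which raises the question of whether typical instances do.
\citet{DGKPS14} posed this question for goods with random utilities, and showed that $m=\Omega(n\log n)$ goods suffice for $n$ agents under very weak assumptions.
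With stronger assumptions on the distribution, \citet{MS20,MS21} found that the order $n\log n/\log\log n$ is necessary and sufficient in general, while $m\ge 2n$ is enough if $n$ divides $m$.

For chores, \citet{MS25} proved that $m\ge 2n$ is enough regardless of divisibility, and that $m\le 1.125n$ is not.
Their existence theorem requires the distribution to be \emph{PDF-bounded}: its density must lie between two positive constants on all of $[0,1]$.
This excludes ratings on a discrete scale, chores that always take some minimum effort, and densities that vanish or blow up at zero.
Other work lets the distribution vary with the agent or the item while keeping density bounds \citep{BG22,KKG25}, or treats much more general valuations at the price of polynomially many more items \citep{BHPV24,M26}.
For an arbitrary distribution, the best existence bound we know of is still $m=\Omega(n\log n)$.

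In this paper, we find the threshold for every distribution, up to a constant factor in general and more precisely under a mild regularity condition.

\subsection{Our Contributions}

Let $\cD$ be any fixed distribution on $[0,1]$ other than a point mass; atoms are allowed.
For $X\sim\cD$, write
\[
\Phi(z)=\Pr[X<z],\qquad Q(u)=\inf\{y:\Pr[X\le y]\ge u\}\quad(0<u\le 1),
\]
and let $a=\lim_{u\downarrow0}Q(u)$ be the smallest point of the support.
Throughout, we write
\[
m=rn+k,\qquad 0\le k<n.
\]

An agent can hope to receive chores that cost her about $Q(1/n)$ each.
If she holds $x+1$ of them, she envies every bundle of $x$ chores that each cost her less than $(1+1/x)Q(1/n)$.
Among $n$ random bundles, the expected number of such bundles falls to one when $x$ reaches
\begin{equation}\label{eq:sigma}
\sigma(n)=\inf\left\{x\ge1:\ \Phi\big((1+1/x)\,Q(1/n)\big)^x\le \frac1n\right\}.
\end{equation}

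Our first theorem says that this is the right number of chores per agent when the lower tail of $\cD$ is well behaved.
Let $g(v)=-\log Q(e^{-v})$.
We call $\cD$ \emph{regular} if there is a concave nondecreasing function $G:[0,\infty)\to\R$ such that, for every $\eta>0$,
\begin{equation}\label{eq:regular}
G((1-\eta)v)\le g(v)\le G((1+\eta)v)\quad\text{for all sufficiently large }v.
\end{equation}

\begin{theorem}\label{thm:regular}
Let $\cD$ be regular and let $\eps\in(0,1)$ be a constant.
\begin{enumerate}
\item[(a)] If $r\ge\max\{2,(1+\eps)\sigma(n)\}$, then with high probability there is an envy-free allocation.
\item[(b)] If $1\le r\le(1-\eps)\sigma(n)$ and $k\ge n^{1-o(1)}$, then with high probability there is none.
\end{enumerate}
\end{theorem}

Part (b) includes $k=n-1$, so the theorem can locate the threshold to a single chore.
Let $m^*(n)$ be the least integer such that, for every $m\ge m^*(n)$, an envy-free allocation exists with probability at least $1/2$.

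\begin{corollary}\label{cor:examples}
Let $\kappa,\gamma>0$ be constants and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\Pr[X\le y]=y^{\kappa+o(1)}$ as $y\downarrow0$, then an envy-free allocation exists with high probability whenever $m\ge2n$.
\item[(ii)] Let $\Pr[X\le y]=\exp(1-y^{-1/\gamma})$ on $(0,1]$, and let $x_\gamma>1$ solve $x^\gamma=1+1/x$. If $x_\gamma$ is not an integer, then $m^*(n)=\lceil x_\gamma\rceil\, n$.
\item[(iii)] If $a>0$ and $\Pr[X\le a+y]=y^{\kappa+o(1)}$ as $y\downarrow0$, then $m^*(n)=(1+o(1))\frac{n\log n}{\kappa\log\log n}$.
\item[(iv)] If $a>0$ and $\Pr[X=a]=w>0$, then $m^*(n)=(1+o(1))\frac{n\log n}{\log(1/w)}$.
\end{enumerate}
\end{corollary}

PDF-bounded distributions satisfy (i) with $\kappa=1$, so Theorem~\ref{thm:regular} contains the existence theorem of \citet{MS25}.
In (ii), the threshold is $2n$ for $\gamma=1$ and $3n$ for $\gamma=1/2$, and every larger multiple of $n$ occurs for some $\gamma$.

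Without regularity, one must also consider allocations in which only about $n/t$ agents absorb the remainder, taking $t$ extra chores each.
Let $\Lambda(y)=n\int_0^{y/n}Q(u)\,du$, so that an agent's $x+t$ cheapest chores out of $xn$ cost her roughly $x\Lambda(1+t/x)$.
Define
\begin{equation}\label{eq:rho}
\rho(n)=\inf\left\{x\ge1:\ \Phi\big(\Lambda(1+t/x)\big)^x\le\frac{t\log n}{n}\ \text{ for some }t\in\Big[1,\frac{n}{2\log n}\Big]\right\}.
\end{equation}

\begin{theorem}\label{thm:general}
For every $\cD$ and every $\delta>0$, there are constants $C=C(\cD)$ and $C'=C'(\cD,\delta)$ with the following properties.
\begin{enumerate}
\item[(a)] If $r\ge C\rho(n)$, then with high probability there is an envy-free allocation.
\item[(b)] If $1\le r\le\rho(n)/C'$ and $k\ge\delta n$, then with high probability there is none.
\end{enumerate}
\end{theorem}

If $\Pr[X=0]=0$, then $n-1$ chores never suffice, and the theorem gives $m^*(n)=\Theta(n\rho(n))$.
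If $\Pr[X=0]>0$, there is no threshold at all: for $m=O(n\log n)$ every chore is likely to be free for some agent, and Lemma~\ref{lem:large} covers larger $m$.

Finally, the distribution plays no role when there is no remainder.
\citet{MS20} proved this for polynomial tails.

\begin{theorem}\label{thm:divisible}
For every $\cD$, if $m=rn$ for an integer $r\ge2$, then with high probability there is an envy-free allocation.
\end{theorem}

All our allocations can be computed in polynomial time, given the quantiles of the disutilities (see Section~\ref{sec:prelim}) and a constant number of parameters that depend only on $\cD$, $n$, and $m$.

\subsection{Overview of Proofs}

For non-existence, call a bundle \emph{small} if it has at most $r$ chores.
Some bundle must be small.
Below the threshold, many agents find that bundle cheap, and this forces most of them to hold small bundles too.
Two union bounds show that the effect spreads to nearly all agents, and we then check that the other agents cannot absorb the remainder.
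For arbitrary distributions, this last step treats the agents at $O(\log\log n)$ different scales.
The comparison of unequal bundles through a union bound goes back to \citet{MS20}.
\citet{Wu26} uses similar spreading estimates to bound subsidies for goods with PDF-bounded utilities.

For existence, the main tool is Lemma~\ref{lem:completion}.
The agents first pick chores in turn.
After that, only $O(\log n)$ agents can have reason to prefer a given bundle to their own.
One final matching adds to each bundle a chore that is cheap for its owner and expensive for all of those agents.
This removes envy between bundles of equal size under every distribution, which leaves only the comparisons between unequal bundles.
We borrow three ideas: the conditional description of round-robin from \citet{MS21}, the deletion of edges on $4$-cycles before matching from \citet{MS20}, and the assignment of leftover chores to agents with slack from \citet{MS25}.

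\section{Preliminaries}\label{sec:prelim}

Let $N$ be the set of $n$ agents and $M$ the set of $m$ chores.
Agent $i$ has disutility (or cost) $d_i(j)$ for chore $j$, and $d_i(B)=\sum_{j\in B}d_i(j)$ for $B\subseteq M$.
An allocation is a partition $(A_i)_{i\in N}$ of $M$.
It is envy-free if $d_i(A_i)\le d_i(A_{i'})$ for all $i,i'\in N$.

We realize the disutilities as $d_i(j)=Q(U_{ij})$, where the \emph{quantiles} $U_{ij}$ are independent and uniform on $(0,1)$.
For non-atomic $\cD$, this means that $U_{ij}=\Phi(d_i(j))$; at an atom, it amounts to breaking ties at random.
We will often use the implications
\begin{equation}\label{eq:inverse}
u<\Phi(z)\ \Longrightarrow\ Q(u)<z\ \Longrightarrow\ u\le\Phi(z).
\end{equation}
Let $S_r$ denote a sum of $r$ independent samples from $\cD$.

Logarithms are natural.
``With high probability'' means with probability tending to $1$ along any sequence of pairs $(n,m)$ with $n\to\infty$ that satisfies the hypotheses.
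We always take $n$ sufficiently large, and implicit constants may depend on $\cD$.

The conditions in \eqref{eq:sigma} and \eqref{eq:rho} are preserved when $x$ increases.
Take $x=b\log n$ for a constant $b>0$.
Then both $(1+1/x)Q(1/n)$ and $\Lambda(1+1/x)$ tend to $a$, so the values of $\Phi$ at these points are at most $\Pr[X=a]+o(1)$.
Since $\Pr[X=a]<1$, it follows that
\begin{equation}\label{eq:sizes}
\sigma(n),\rho(n)=O(\log n),\qquad\text{and}\qquad \sigma(n)=o(\log n)\ \text{ if }\Pr[X=a]=0.
\end{equation}
If $a>0$ and $\Pr[X=a]=w>0$, then $Q(1/n)=a$, and $\Phi((1+1/x)a)$ decreases to $w$ as $x\to\infty$.
Hence, in this case,
\begin{equation}\label{eq:atom}
\sigma(n)=(1+o(1))\frac{\log n}{\log(1/w)}.
\end{equation}

\subsection{Concentration Inequalities}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,1]$, and let $\beta\in[0,1]$.
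\begin{itemize}
\item If $\E[Y]\ge\mu$, then $\Pr[Y\le(1-\beta)\mu]\le e^{-\beta^2\mu/2}$.
\item If $\E[Y]\le\mu$, then $\Pr[Y\ge(1+\beta)\mu]\le e^{-\beta^2\mu/3}$, and $\Pr[Y\ge s]\le2^{-s}$ for all $s\ge6\mu$.
\end{itemize}
The upper tail bounds also hold for dependent summands, provided that their conditional means given the past are bounded by constants whose sum is at most $\mu$.
\end{lemma}

For independent exponential variables $E_1,\dots,E_\ell$ of mean $1$, the corresponding bound is
\begin{equation}\label{eq:gamma}
\Pr[E_1+\dots+E_\ell\ge\ell T]\le e^{-\ell(T-1-\log T)}\qquad(T\ge1).
\end{equation}

The argument of \citet{DGKPS14}, adapted to chores by \citet{MS25}, disposes of large $m$.
We include it because we allow atoms.

\begin{lemma}\label{lem:large}
There is a constant $C_0=C_0(\cD)$ such that, if $r\ge C_0\log n$, then with high probability there is an envy-free allocation.
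\end{lemma}

\begin{proof}
Give each chore $j$ to the agent with the smallest $U_{ij}$.
Let $\nu_n\le\E[X]$ be the expected minimum of $n$ samples from $\cD$, so $\nu_n\to a<\E[X]$.
For $i\ne i'$, both $d_i(A_i)$ and $d_i(A_{i'})$ are sums of $m$ independent variables in $[0,1]$.
Their means are $m\nu_n/n$ and $m(\E[X]-\nu_n/n)/(n-1)\ge m\E[X]/n$, respectively.
By Lemma~\ref{lem:chernoff}, we have $d_i(A_i)<\frac mn\cdot\frac{a+\E[X]}2<d_i(A_{i'})$ except with probability $e^{-\Omega(m/n)}$.
A union bound over all pairs finishes the proof.
\end{proof}

By Lemma~\ref{lem:large} and \eqref{eq:sizes}, we may assume from now on that $r=O(\log n)$.

\subsection{Picking Processes and Matchings}

A \emph{picking process} allocates chores one at a time, with the order of the pickers fixed in advance.
At each step, the picker $i$ is offered a \emph{menu} of unallocated chores and takes the one with the smallest $U_{ij}$.
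This quantile is the \emph{level} of the pick.
The \emph{history} consists of the picks so far, their levels, and any auxiliary random variables independent of the quantiles.
Each menu must be determined by the history.
In a \emph{round}, every agent picks once.
A \emph{round-robin round} is one in which each menu contains all unallocated chores.

Let $\theta_{ij}$ be the largest level of a pick that $i$ has made from a menu containing $j$, or $0$ if there is no such pick.

\begin{lemma}\label{lem:exposure}
Every picking process has the following properties.
\begin{enumerate}
\item[(a)] Given the history, the quantiles $U_{ij}$ such that $i$ has not picked $j$ are independent, and $U_{ij}$ is uniform on $(\theta_{ij},1)$. In particular, the variables $V_{ij}=(U_{ij}-\theta_{ij})/(1-\theta_{ij})\le U_{ij}$ are independent and uniform on $(0,1)$.
\item[(b)] There are independent exponential variables of mean $1$, one for each step, with the following property. If an agent's first $\ell$ steps have variables $E_1,\dots,E_\ell$ and menu sizes $s_1,\dots,s_\ell$, then her $\ell$-th pick has level at most $E_1/s_1+\dots+E_\ell/s_\ell$.
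\end{enumerate}
\end{lemma}

\begin{proof}
The only constraints that the history puts on the unrevealed quantiles are $U_{ij}>\theta_{ij}$, which gives (a).

For (b), consider a step with menu size $s$, and let $\theta$ be the largest earlier level of the picker (or $0$).
Let $\psi(y)$ be the probability, given the history, that the new level exceeds $y$.
By (a), $\psi$ is continuous and $\psi(\theta+y)\le e^{-sy}$ for $y\ge0$.
Put $E=-\log\psi(\text{new level})$.
Then $E$ is exponential, independent of the earlier history, and determined by the new history.
The new level is at most $\theta+E/s$, and (b) follows by induction.
\end{proof}

For a constant $\eta\in(0,1/20]$, we put
\[
p=n^{-1+\eta},\qquad c=Q(p),
\]
and say that $j$ is \emph{cheap} for $i$ if $U_{ij}\le p$.
A cheap chore costs at most $c$, and any other chore costs at least $c$.

Suppose that $m\ge2n$.
A picking process is \emph{admissible} if it consists of one or more rounds, its first round is round-robin, and every menu has size at least $n^{1-\eta/2}$.
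With high probability, all variables in Lemma~\ref{lem:exposure}(b) are at most $2\log n$.
There are $O(\log n)$ rounds, so in an admissible process, with high probability,
\begin{equation}\label{eq:levels}
\text{all levels are at most }p/2,\text{ and all first-round levels are at most }(4\log n)/m.
\end{equation}

\begin{lemma}\label{lem:leftover}
After an admissible process, let $M''$ be a set of fewer than $n$ unallocated chores, determined by the history.
Let $N''$ be a set of agents determined by the history and the quantiles of chores outside $M''$, such that $|N''|\ge n/2$ with high probability.
Then with high probability, $M''$ can be distributed among $N''$ so that each agent gets at most two chores, all cheap for her.
If $|M''|\le n/2$, then ``two'' can be replaced by ``one''.
\end{lemma}

\begin{proof}
Condition on the information that determines $N''$, and assume \eqref{eq:levels} and $|N''|\ge n/2$.
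The pairs in $N''\times M''$ are cheap independently, each with probability at least $p/2$.
By \citet{ER64}, a random bipartite graph with $s$ vertices on each side and edge probability at least $(\log s+\omega(1))/s$ has a perfect matching with high probability.
Adding dummy chores, we see that any fixed set of at most $n/2$ chores from $M''$ can be matched into $N''$ with high probability.
Finally, $M''$ is a union of two such sets.
\end{proof}

\section{Regular Distributions}

This section proves Theorem~\ref{thm:regular}, Corollary~\ref{cor:examples}, and, along the way, Theorem~\ref{thm:divisible}.
Among its lemmas, only Lemmas~\ref{lem:reg-lower} and~\ref{lem:reg-upper} assume regularity.
In those two lemmas, we write $L=\log n$ and $\lambda(x)=\log(1+1/x)$.
The function $\sqrt x\,\lambda(x)$ is decreasing for $x\ge1$, because its logarithmic derivative is $\frac1{2x}-\frac1{x(x+1)\lambda(x)}$ and $(x+1)\lambda(x)<2$.
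Note also that a regular distribution has no atom at $0$, since $g$ is finite.

\subsection{Non-Existence}

Let $r\ge1$.
A set of chores is \emph{small} if its size is at most $r$.
Every allocation has a small bundle, so in an envy-free allocation, $d_i(A_i)\le r$ for all $i$.
The \emph{surplus} of agent $i$ is $\max\{|A_i|-r,0\}$, and the surpluses always add up to at least $k$.

For $z>0$, a set $B$ \emph{$z$-tempts} agent $i$ if $d_i(j)<z$ for all $j\in B$.
In a given allocation, we call $i$ \emph{$z$-tempted} if some small bundle $z$-tempts her.
If the allocation is envy-free, then
\begin{equation}\label{eq:tempted}
d_i(A_i)<rz\quad\text{for every $z$-tempted agent }i.
\end{equation}
The next two lemmas deal with allocations that have few and many small bundles, respectively.

\begin{lemma}\label{lem:few}
Suppose that $\Phi(z)^r\ge n^{-1+\eta}$ for a constant $\eta>0$.
Let $O$ be a set of agents determined by the values $\min\{U_{ij},1/n\}$, such that $|O|\ge3n/4$ with high probability.
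Then with high probability, every allocation with at most $n/2$ small bundles has a $z$-tempted agent in $O$ whose own bundle is not small.
\end{lemma}

\begin{proof}
Condition on the values $\min\{U_{ij},1/n\}$, and assume that $|O|\ge3n/4$.
The quantiles remain independent, and each is below $\Phi(z)$ with probability at least $\Phi(z)-1/n$.
Since $\Phi(z)\ge n^{-1+\eta}$, a fixed small set $z$-tempts a fixed agent with probability at least
\[
(\Phi(z)-1/n)^r\ge\Phi(z)^r(1-rn^{-\eta})\ge n^{-1+\eta}/2.
\]
For $1\le\ell\le n/2$, there are at most $(n(m+1)^r)^\ell=e^{O(\ell\log^2n)}$ ways to choose $\ell$ agents and disjoint small bundles for them.
For each choice, at least $n/4$ other agents lie in $O$.
The probability that none of the $\ell$ bundles tempts any of these agents is at most $e^{-\ell n^\eta/8}$.
The sum of these probabilities over all choices and all $\ell$ is $o(1)$.
\end{proof}

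\begin{lemma}\label{lem:many}
Suppose that $\Phi(z)>0$.
With probability at least $1-e^{-n}$, in every allocation with at least $n/2$ small bundles, fewer than $4r\log n/\Phi(z)^r$ agents are not $z$-tempted.
\end{lemma}

\begin{proof}
Let $\ell=\lceil n/2\rceil$.
There are at most $(m+1)^{r\ell}\le n^{2r\ell}$ lists of $\ell$ disjoint small sets, and at most $2^n$ sets of at least $4r\log n/\Phi(z)^r$ agents.
The probability that no member of a given list tempts any agent of a given set is at most $n^{-4r\ell}$.
The union bound gives $2^nn^{-2r\ell}\le e^{-n}$.
\end{proof}

Regularity lets us turn the gap between $r$ and $\sigma(n)$ into polynomial slack.

\begin{lemma}\label{lem:reg-lower}
Let $\cD$ be regular and $1\le r\le(1-\eps)\sigma(n)$.
For a sufficiently small constant $\eta=\eta(\eps)>0$,
\[
\Phi\big((1+1/r)\,Q(n^{-1-\eta})\big)^r\ge n^{-1+\eta}\qquad\text{and}\qquad Q(n^{-3})=n^{-o(1)}.
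\]
\end{lemma}

\begin{proof}
If $\Pr[X=a]=w>0$, then $Q(n^{-3})=a>0$.
The left side of the first inequality is at least $w^r$, which is at least $n^{-1+\eps/2}$ by \eqref{eq:atom}.

Otherwise, let $x=r/(1-\eps/2)$.
Then $1<x<\sigma(n)$, and $L/x\to\infty$ by \eqref{eq:sizes}.
The condition in \eqref{eq:sigma} fails at $x$, so \eqref{eq:inverse} gives $g(L)-g(L/x)<\lambda(x)$.
By \eqref{eq:regular},
\begin{equation}\label{eq:flat}
G((1-\eta)L)-G((1+\eta)L/x)<\lambda(x).
\end{equation}
For small $\eta$, the two arguments of $G$ differ by at least $\eps L/4$, and $(1+\eta)/x\le(1-2\eta)/r$.
Using \eqref{eq:regular} and then concavity, we obtain
\begin{align*}
g((1+\eta)L)-g((1-\eta)L/r)
&\le G((1+3\eta)L)-G((1+\eta)L/x)\\
&\le(1+16\eta/\eps)\,\lambda(x)\\
&\le(1+16\eta/\eps)\sqrt{1-\eps/2}\;\lambda(r)<\lambda(r),
\end{align*}
again for small $\eta$.
This says that $Q(n^{-(1-\eta)/r})<(1+1/r)Q(n^{-1-\eta})$, and the first claim follows from \eqref{eq:inverse}.

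By \eqref{eq:flat} and concavity, the slope of $G$ beyond $L$ is at most $4/(\eps L)$.
As this holds for arbitrarily large $L$, we have $G(v)=o(v)$.
This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(b)]
Take $\eta$ from Lemma~\ref{lem:reg-lower} and let $z=(1+1/r)Q(n^{-1-\eta})$.
Let $O$ be the set of agents all of whose quantiles exceed $n^{-1-\eta}$.
Since $\E[|N\setminus O|]\le mn^{-\eta}$, with high probability $|N\setminus O|\le n^{1-\eta+o(1)}$.
Also, with high probability, no quantile is below $n^{-3}$.
Assume these events and the conclusions of Lemmas~\ref{lem:few} and~\ref{lem:many}, and consider an envy-free allocation.

Any $r+1$ chores cost an agent of $O$ at least $rz$.
By \eqref{eq:tempted}, every $z$-tempted agent in $O$ therefore has a small bundle.
Lemma~\ref{lem:few} implies that more than $n/2$ bundles are small.
Lemma~\ref{lem:many} then shows that all but $n^{1-\eta+o(1)}$ agents are $z$-tempted.
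Hence at most $n^{1-\eta+o(1)}$ agents have positive surplus, and each of them holds at most $r/Q(n^{-3})=n^{o(1)}$ chores.
The total surplus is at most $n^{1-\eta+o(1)}<k$, a contradiction.
\end{proof}

\subsection{Existence}

We begin with the lemma that removes envy between bundles of equal size.

\begin{lemma}\label{lem:completion}
Let $(B_i)_{i\in N}$ be the bundles produced by an admissible process.
Let $N'$ be a set of agents and $M'$ a set of unallocated chores with $|N'|=|M'|\ge n/2$, both determined by the history and the quantiles of the allocated chores.
With high probability, we can find in polynomial time a bijection $i\mapsto j_i$ from $N'$ to $M'$ such that the bundles $A_i=B_i\cup\{j_i\}$ satisfy the following for all distinct $i,i'\in N'$:
\begin{enumerate}
\item[(a)] all chores of $A_i$, and at most two chores of $A_{i'}$, are cheap for $i$;
\item[(b)] $d_i(A_i)\le d_i(A_{i'})$.
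\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the number of rounds, $u_i$ the level of $i$'s first pick, and $\cG$ the bipartite graph of cheap pairs.
Put $\Delta=24\log n$.
With high probability, \eqref{eq:levels} and the following two properties hold.
\begin{itemize}
\item[(G1)] Every vertex of $\cG$ lies on at most one $4$-cycle.
\item[(G2)] The graph of pairs with $U_{ij}\le(4\log n)/m$ has maximum degree at most $\Delta$.
\end{itemize}
For (G1), two distinct $4$-cycles with a common vertex form a graph with $v\le7$ vertices and at least $v+1$ edges.
The expected number of copies of such a graph in $\cG$ is $O(m^vp^{v+1})\le n^{-1+8\eta+o(1)}=o(1)$.
Property (G2) follows from Lemma~\ref{lem:chernoff}.

\medskip\noindent\emph{Watchers.}
Say that $i$ \emph{watches} $i'\ne i$ if $B_{i'}$ contains a chore $j$ with $U_{ij}<u_i$, or contains two chores that are cheap for $i$.
In the first case, $j$ was taken before $i$'s first pick, so it is the first pick of $i'$, and $(i,j)$ is an edge of the graph in (G2).
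In the second case, $i$ and $i'$ lie on a common $4$-cycle of $\cG$.
Thus, with high probability, every agent watches at most $\Delta+1$ agents and is watched by at most $\Delta+1$ agents.
Let $W_i$ be the set of agents who watch $i$.

\medskip\noindent\emph{The matching.}
Condition on the history and the quantiles of the allocated chores.
These determine the sets $W_i$, and we assume that \eqref{eq:levels} and the bounds on watchers hold.
By Lemma~\ref{lem:exposure}(a), the quantiles $U_{ij}$ with $j\in M'$ are independent and uniform on $(\theta_{ij},1)$, where $\theta_{ij}\le p/2$.

Let $q=\eta/100$.
Form a graph $\cG'$ by joining $i\in N'$ to $j\in M'$ if
\[
U_{ij}\le p\qquad\text{and}\qquad U_{i'j}>q\ \text{ for all }i'\in W_i.
\]
Each edge is present with probability at least $\frac p2(1-q)^{\Delta+1}\ge\frac12n^{-1+\eta/2}$.

Take $S\subseteq N'$ and $T\subseteq M'$ with $|S|+|T|=|N'|+1$, and let $s=\min\{|S|,|T|\}$.
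Each set $\{i\}\cup W_i$ meets at most $(\Delta+2)^2$ sets of this form, itself included.
So $S$ has a subset $S_0$ of size at least $|S|/(\Delta+2)^2$ for which these sets are pairwise disjoint.
The edges between $S_0$ and $T$ are independent.
Since $|S||T|\ge sn/4$, their expected number is at least $sn^{\eta/3}$.
By Lemma~\ref{lem:chernoff}, there are at most $2s$ of them with probability at most $e^{-sn^{\eta/3}/8}$.
There are at most $2n^{2s}$ pairs $(S,T)$ for each $s$.
Hence, with high probability, every pair $(S,T)$ spans more than $2s$ edges of $\cG'$.

Now suppose that this event and (G1) both hold.
Delete from $\cG'$ every edge that lies on a $4$-cycle of $\cG$.
This removes at most two edges at each vertex, so every pair $(S,T)$ still spans an edge.
By Hall's theorem, the remaining graph has a perfect matching, which we take as $i\mapsto j_i$.

\medskip\noindent\emph{No envy.}
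Part (a) follows from \eqref{eq:levels} and (G1).
For (b), note that $d_i(A_i)\le Q(u_i)+Rc\le(R+1)c$.
\begin{itemize}
\item \underline{Case I}: $i$ does not watch $i'$.
Every $j\in A_{i'}$ has $U_{ij}\ge u_i$; for $j=j_{i'}$, this holds because $j$ was on $i$'s first menu.
Moreover, at most one chore of $A_{i'}$ is cheap for $i$, since $B_{i'}$ has at most one such chore and $(i',j_{i'})$ lies on no $4$-cycle of $\cG$.
Hence $d_i(A_{i'})\ge Q(u_i)+Rc$.
\item \underline{Case II}: $i$ watches $i'$.
Then $d_i(j_{i'})\ge Q(q)$, and (a) gives $d_i(B_{i'})\ge Rc-2(c-a)$.
For large $n$, we have $Q(q)-a\ge3(c-a)$.
Indeed, either $Q(q)=a$ and then $c=a$, or $Q(q)-a$ is a positive constant while $c\to a$.
Hence $d_i(A_{i'})\ge(R+1)c$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisible}]
Take $\eta=1/20$ and run $r-1$ round-robin rounds.
Apply Lemma~\ref{lem:completion} to all agents and the $n$ remaining chores.
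\end{proof}

A single tail estimate is now enough to handle every remainder.

\begin{lemma}\label{lem:sufficient}
Let $r\ge2$.
If $\Pr[S_r<(r+1)Q(n^{-1+\eta})]\le n^{-1-2\eta}$ for a constant $\eta\in(0,1/20]$, then with high probability there is an envy-free allocation.
\end{lemma}

\begin{proof}
Every agent will receive at most $r+1$ chores, all cheap for her, so her cost will be at most $(r+1)c$.
\begin{itemize}
\item \underline{Case I}: $k\ge n/2$.
Run $r$ round-robin rounds, producing bundles $B_i$.
Call an ordered pair $(i,i')$ of distinct agents \emph{bad} if $d_i(B_{i'})<(r+1)c$.
By Lemma~\ref{lem:exposure}(a), the expected number of bad pairs is at most $n^{1-2\eta}$.
So with high probability, we can choose $n-k\le n/2$ agents who are in no bad pair.
These agents keep their bundles, and they neither envy nor are envied.
Apply Lemma~\ref{lem:completion} to the other $k$ agents and the $k$ remaining chores.

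\item \underline{Case II}: $k<n/2$.
Run $r-1$ round-robin rounds, producing bundles $B_i$.
Let $M'$ consist of the first $n$ unallocated chores, and $M''$ of the other $k$.
Call $i$ \emph{unsafe} if there are $i'\ne i$ and $j\in M'$ such that $j$ is cheap for $i'$ and $d_i(B_{i'}\cup\{j\})<(r+1)c$.
By Lemma~\ref{lem:exposure}(a), this has probability at most $n^2\cdot p\cdot n^{-1-2\eta}=n^{-\eta}$.
So with high probability, at least $n/2$ agents are safe.

Allocate $M'$ by Lemma~\ref{lem:completion} with $N'=N$.
Then use Lemma~\ref{lem:leftover} to give the chores of $M''$ to distinct safe agents.
Every other bundle costs a safe agent at least $(r+1)c$, so she has no envy.
An unsafe agent has no envy before $M''$ is allocated, and afterwards only other agents' bundles grow. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:reg-upper}
Let $\cD$ be regular and $r\ge\max\{2,(1+\eps)\sigma(n)\}$.
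Then the hypothesis of Lemma~\ref{lem:sufficient} holds for a sufficiently small constant $\eta=\eta(\eps)>0$.
\end{lemma}

\begin{proof}
Suppose first that $\Pr[X=a]=w>0$, so $Q(n^{-1+\eta})=a>0$.
For every $s>0$, Markov's inequality gives
\[
\Pr[S_r<(r+1)a]\le e^{sa}\,\E\big[e^{-s(X-a)}\big]^r.
\]
The expectation tends to $w$ as $s\to\infty$.
By \eqref{eq:atom}, the bound is at most $n^{-1-\eps/2}$ for a large enough constant $s$.

Otherwise, let $r_0=\max\{2,(1+\eps)\sigma(n)\}$ and $x=r_0/(1+\eps/2)$.
Then $x>\sigma(n)$, and $L/r_0\to\infty$ by \eqref{eq:sizes}.
The condition in \eqref{eq:sigma} holds at $x$, so \eqref{eq:inverse} gives $g(L)-g((1-\eta)L/x)\ge\lambda(x)$.

Let $T=(1+10\eta)L/r_0$.
For small $\eta$, we have $T\le(1-2\eta)L/x$ and $T\le0.6L$.
By \eqref{eq:regular}, $G((1+\eta)L)-G(T)\ge\lambda(x)$.
Concavity then yields
\begin{equation}\label{eq:steep}
g((1-\eta)L)-G(T)\ge G((1-2\eta)L)-G(T)\ge(1-8\eta)\lambda(x)\ge\lambda(r),
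\end{equation}
where the last step holds for small $\eta$ because $\lambda(x)\ge\sqrt{1+\eps/2}\;\lambda(r)$.

Write $S_r=\sum_{\ell=1}^rQ(e^{-E_\ell})$, where the $E_\ell$ are independent exponential variables, and let $\bar E$ be their average.
By \eqref{eq:regular} and monotonicity, there is a constant $v_0$ such that $g(v)\le G((1+\eta)v+v_0)$ for all $v\ge0$.
The AM--GM inequality and Jensen's inequality give
\[
-\log(S_r/r)\le\frac1r\sum_{\ell=1}^rg(E_\ell)\le G\big((1+\eta)\bar E+v_0\big).
\]
Let $T'=(1+8\eta)L/r_0$, which tends to infinity.
If $\bar E\le T'$, the right side is at most $G(T)$, and \eqref{eq:steep} shows that $S_r\ge(r+1)Q(n^{-1+\eta})$.
Finally, \eqref{eq:gamma} and $r\ge r_0$ give $\Pr[\bar E>T']\le e^{-(1-o(1))rT'}\le n^{-1-2\eta}$.
\end{proof}

Lemmas~\ref{lem:sufficient} and~\ref{lem:reg-upper} together prove Theorem~\ref{thm:regular}(a).

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
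In each case, we verify \eqref{eq:regular} and compute $\sigma(n)$.
The claims then follow from Theorem~\ref{thm:regular}, with $k=n-1$ for the lower bounds.
\begin{enumerate}
\item[(i)] Take $G(v)=v/\kappa$. For fixed $x>1$, the left side of the condition in \eqref{eq:sigma} is $n^{-x+o(1)}$, so $\sigma(n)\to1$.
\item[(ii)] Take $G(v)=g(v)=\gamma\log(1+v)$. The condition in \eqref{eq:sigma} reads $\big(\frac{1+\log n}{1+(\log n)/x}\big)^\gamma\ge1+1/x$, so $\sigma(n)\to x_\gamma$.
\item[(iii)] Take $G(v)=-\log(a+e^{-v/\kappa})$. The condition fails for bounded $x$. If $x\to\infty$ and $x=O(\log n)$, its left side is $x^{-(\kappa+o(1))x}$. Hence $\sigma(n)=(1+o(1))\log n/(\kappa\log\log n)$.
\item[(iv)] Take $G(v)=-\log a$ and use \eqref{eq:atom}. \qedhere
\end{enumerate}
\end{proof}

\section{Arbitrary Distributions}

We now prove Theorem~\ref{thm:general}.
In this section, $\mu=\Lambda(1)$ denotes the average of $Q$ over $(0,1/n)$.

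\subsection{Non-Existence}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $K\ge24$ be a large constant, and set $C'=2K$ and $x=Kr$.
Then $x<\rho(n)$.
In particular, $\cD$ has no atom at $0$, since such an atom gives $\Lambda(2)=0$ and $\rho(n)=1$.
Writing $z_t=\Lambda(1+t/x)$, we get from \eqref{eq:rho} that
\begin{equation}\label{eq:fail}
\Phi(z_t)^{Kr}>\frac{t\log n}{n}\qquad\text{for all }t\in\Big[1,\frac n{2\log n}\Big].
\end{equation}
We will show that, with high probability, every envy-free allocation has total surplus less than $\delta n$.
This is impossible when $k\ge\delta n$.

\medskip\noindent\emph{Agents who are $z_1$-tempted.}
Let $b=Q(1/n)$.
By \eqref{eq:fail}, $\Phi(z_1)\ge\Phi(z_1)^r>n^{-1/K}>2/n$, so $Q(2/n)<z_1$.
It follows that $z_1\le\mu+Q(2/n)/x\le\mu+z_1/x$, and therefore
\[
0<(1-1/x)z_1\le\mu\le b\le z_1.
\]
Define $D_i=\sum_{j\in M}\max\{1-d_i(j)/b,\,0\}$.
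Each term depends only on $\min\{U_{ij},1/n\}$ and has mean $(1-\mu/b)/n\le1/(xn)$.
Thus $\E[\sum_iD_i]\le m/x\le2n/K$, and with high probability $\sum_iD_i\le3n/K$.

By \eqref{eq:tempted}, a $z_1$-tempted agent $i$ in an envy-free allocation satisfies
\begin{equation}\label{eq:discount}
|A_i|\le\frac{d_i(A_i)}b+D_i<\frac{rx}{x-1}+D_i\le r+\frac2K+D_i.
\end{equation}
So these agents have total surplus at most $5n/K$.

The set $O=\{i:D_i\le1/2\}$ has at least $n-6n/K\ge3n/4$ members, and by \eqref{eq:discount}, its $z_1$-tempted members have small bundles.
Lemma~\ref{lem:few} therefore shows that, with high probability, every envy-free allocation has more than $n/2$ small bundles.

\medskip\noindent\emph{The other agents.}
Let $s_0=n/\log n$ and $s_{\ell+1}=\sqrt{s_\ell}$, and put $t_\ell=n/(s_\ell\log n)$, so $t_0=1$.
Let $J$ be the first index with $s_J<e^x$.
Then $J=O(\log\log n)$ and $s_J\ge\min\{e^{x/2},s_0\}\ge16$.
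In particular, \eqref{eq:fail} applies to $t_0,\dots,t_J$.
Let $N_\ell$ be the set of agents who are not $z_{t_\ell}$-tempted.
By Lemma~\ref{lem:many}, with high probability, every envy-free allocation satisfies
\begin{equation}\label{eq:scales}
|N_\ell|\le4r\,s_\ell^{1/K}\log n\qquad(0\le\ell\le J).
\end{equation}

Next, we bound the bundle sizes.
Let $y_\ell=1+t_\ell/x$.
By Lemma~\ref{lem:chernoff}, with high probability, for every $\ell\le J$, every agent has at most $12ry_\ell+6\log n$ chores of quantile below $y_\ell/n$.
Each other chore costs her at least $Q(y_\ell/n)\ge z_{t_\ell}/y_\ell>0$.
Let $z^*=Q(1/e)\in(0,1]$.
Since $ry_\ell\le r+t_\ell$, there is a constant $C_1$, depending only on $\cD$, such that
\begin{equation}\label{eq:capacity}
d_i(A_i)\le rz_{t_\ell}/z^*\quad\Longrightarrow\quad|A_i|\le C_1(t_\ell+\log n).
\end{equation}
The premise holds for every $i\notin N_\ell$ by \eqref{eq:tempted}.
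For $\ell=J$, it holds for all agents: we have $d_i(A_i)\le r$, and $z_{t_J}>z^*$ because $\Phi(z_{t_J})>s_J^{-1/x}>1/e$.

Consider $i\in N_0$, and let $\ell\le J$ be the largest index with $i\in N_\ell$.
Applying \eqref{eq:capacity} at the index $\min\{\ell+1,J\}$ gives $|A_i|\le C_1(t_{\ell+1}+\log n)$.
By \eqref{eq:scales},
\begin{align*}
\sum_{i\in N_0}|A_i|
&\le\sum_{\ell=0}^J4C_1r\,s_\ell^{1/K}\log n\left(\frac n{\sqrt{s_\ell}\,\log n}+\log n\right)\\
&\le4C_1rn\sum_{\ell=0}^Js_\ell^{-1/4}+o(n)\\
&\le8C_1rn\,s_J^{-1/4}+o(n)\ \le\ 8C_1e^{-K/8}n+o(n).
\end{align*}
The last step uses $s_J\ge\min\{e^{Kr/2},n/\log n\}$ and $re^{-Kr/8}\le e^{-K/8}$.

Altogether, the surplus is at most $(5/K+8C_1e^{-K/8}+o(1))n$.
This is less than $\delta n$ when $K$ is large enough.
\end{proof}

\subsection{Existence}

Let $x=\lfloor\rho(n)\rfloor+1\le2\rho(n)$, and choose $t\in[1,n/(2\log n)]$ such that
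\begin{equation}\label{eq:witness}
\Phi\big(\Lambda(1+t/x)\big)^x\le\frac{t\log n}n.
\end{equation}
If $\cD$ has an atom at $0$, we can and do choose $t=1$.
To prove Theorem~\ref{thm:general}(a), it suffices by Lemma~\ref{lem:large} to treat the range
\[
Kx\le r\le C_0\log n,
\]
where $K\ge\max\{200,9C_0\}$ is a sufficiently large constant depending on $\cD$.
We fix $\eta=1/20$ and distinguish two ranges of $t$.

\begin{lemma}\label{lem:small-t}
If $t\le\sqrt n$, then with high probability there is an envy-free allocation.
\end{lemma}

\begin{proof}
Let $z=\Lambda(1+1/x)$ and $\phi=\Phi(z)$.
Since $Q$ is nondecreasing, $z\ge(1+1/x)\mu$.
By \eqref{eq:witness}, $\phi^x\le n^{-1/3}$, and hence $\phi\le e^{-K/(3C_0)}\le1/16$.

Run $r-1$ round-robin rounds, and apply Lemma~\ref{lem:completion} to all agents and the first $n$ unallocated chores.
With high probability, this gives bundles $A_i$ of size $r$ without envy.
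We claim that at least half of the agents prefer their own bundle to every other by a margin of $2c$.

First consider the other bundles.
For $i\ne i'$, Lemma~\ref{lem:exposure}(a) bounds the probability that at least half of the picks of $i'$ cost $i$ less than $z$ by
\[
2^{r-1}\phi^{(r-1)/2}\le\phi^{(r-1)/4}\le n^{-3}.
\]
Let $\bar z=\max\{z,c\}$.
By Lemma~\ref{lem:completion}(a), at most two chores of $A_{i'}$ cost $i$ less than $c$.
Thus, with high probability,
\begin{equation}\label{eq:other}
d_i(A_{i'})\ge(r-2)c+\frac{r-1}2(\bar z-c)\qquad\text{for all }i\ne i'.
\end{equation}

Next, let $s=\lfloor r/16\rfloor$.
Call an agent \emph{lucky} if, for every $\ell<s$, her $\ell$-th pick has level at most $16\ell/m$.
The menus in these rounds have size at least $m/2$.
So an agent is lucky whenever her variables from Lemma~\ref{lem:exposure}(b) satisfy $E_1+\dots+E_\ell\le8\ell$ for all $\ell$.
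By \eqref{eq:gamma}, this has probability at least $0.9$, independently across agents.
Hence, with high probability, at least $n/2$ agents are lucky.

Since $16s/m\le1/n$, the first $s-1$ picks of a lucky agent $i$ cost her at most
\[
\sum_{\ell=1}^{s-1}Q(16\ell/m)\le\frac m{16}\int_0^{16s/m}Q(u)\,du\le s\mu.
\]
Therefore $d_i(A_i)\le(r+1)c-s(c-\mu)$.
Combining this with \eqref{eq:other} and $\mu\le\frac x{x+1}\bar z$, we get
\[
d_i(A_{i'})-d_i(A_i)\ge s(\bar z-\mu)-3c\ge\Big(\frac s{x+1}-3\Big)c\ge2c,
\]
as claimed.
The set of lucky agents is determined by the history.
Lemma~\ref{lem:leftover} distributes the $k$ remaining chores among them at a cost of at most $2c$ per agent, which creates no envy.
\end{proof}

When $t$ is large, we let a few agents take the whole remainder, and we steer the picks of the others so that their bundles are expensive for these few.

\begin{lemma}\label{lem:large-t}
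If $t>\sqrt n$, then with high probability there is an envy-free allocation.
\end{lemma}

\begin{proof}
Let $z=\Lambda(1+t/x)$.
By \eqref{eq:witness}, $\Phi(z)<1$, so $z\le1$.
Put $\xi=10^{-4}$.
As $\cD$ has no atom at $0$, there is a constant $K_1\ge1/\xi$ with $\Phi(6/K_1)\le\xi$.
Choose an integer $K_2\ge2$ with $2^{K_2}\xi^{K_2-2}\le1/(2K_1)$, and assume that $K\ge K_2+100$.
Let
\[
z'=6z/K_1,\qquad\phi=\Phi(z')\le\min\{\Phi(z),\xi\},\qquad h=\lceil K_1n/t\rceil.
\]
Then $2K_1\log n\le h\le2K_1n/t\le2K_1\sqrt n$.
Call the first $h$ agents \emph{heavy} and the other $n'=n-h$ agents \emph{light}.

\medskip\noindent\emph{The heavy agents.}
The heavy agents pick in round-robin fashion until $(r-1)n'\ge m/2$ chores remain.
They take $n+k+(r-1)h$ chores in total, so each takes between $n^{0.4}$ and $3n/h$.
By Lemma~\ref{lem:exposure}(b) and \eqref{eq:gamma}, with high probability, all their levels are at most $\frac2m\cdot\frac{6n}h\le\frac t{2xn}$.
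The definition of $\Lambda$ gives $z\ge\frac t{2x}\,Q\big(\frac t{2xn}\big)$.
So each heavy agent's cost is at most
\[
\frac{3n}h\cdot\frac{2xz}t\le xz'.
\]

Condition on the history so far.
For heavy $i$, let $V_{ij}$ be as in Lemma~\ref{lem:exposure}(a).
These variables and the quantiles of the light agents are all independent and uniform.
Call $j$ \emph{costly} for a heavy agent $i$ if $V_{ij}>\phi$; then $d_i(j)\ge z'$ by \eqref{eq:inverse}.
A heavy agent thus does not envy any bundle with $x$ chores that are costly for her.

The light agents and the remaining chores form an instance of our model, in which the $V_{ij}$ serve as auxiliary randomness.
We define cheapness and admissibility with respect to this instance.
Each light agent will receive $r-1$ chores, all cheap for her.
By Lemma~\ref{lem:chernoff}, with high probability, each heavy bundle contains $x$ costly chores for every other heavy agent, and $r$ chores that are not cheap for every light agent.
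So nobody envies a heavy agent.

It remains to design an admissible process with $r-2$ rounds for the light agents, after which each of their bundles has $x$ costly chores for every heavy agent.
Lemma~\ref{lem:completion} then allocates the last $n'$ chores without envy among the light agents.

\medskip\noindent\emph{Stage 1.}
The light agents play $K_2x$ round-robin rounds.
Condition on the picks and levels of this stage, which are independent of the $V_{ij}$.
For heavy $i$ and light $i'$, let $v_{ii'}$ be the $x$-th largest value of $V_{ij}$ over the chores $j$ held by $i'$.
If $v_{ii'}>\phi$, then $i'$ already holds $x$ costly chores for $i$.
By \eqref{eq:witness} and the choice of $K_2$,
\[
\Pr[v_{ii'}\le\phi]\le2^{K_2x}\phi^{(K_2-1)x}\le\frac{\Phi(z)^x}{2K_1}\le\frac{\log n}h.
\]
Let $Y_{i'}$ consist of the $\lceil6\log n\rceil$ heavy agents with the smallest $v_{ii'}$.
For an unallocated chore $j$, let $Z_j$ consist of the $\lceil6\xi h\rceil$ heavy agents with the smallest $V_{ij}$.
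Since $\xi h\ge2\log n$, Lemma~\ref{lem:chernoff} and a union bound show that, with high probability,
\begin{itemize}
\item every light agent $i'$ holds $x$ costly chores for each heavy agent outside $Y_{i'}$;
\item every unallocated chore $j$ is costly for each heavy agent outside $Z_j$.
\end{itemize}
Let $\Gamma(i')$ be the set of unallocated chores $j$ with $Y_{i'}\cap Z_j=\emptyset$.
It now suffices for each light agent $i'$ to pick $x$ chores from $\Gamma(i')$.

The sets $Y_{i'}$ and $Z_j$ are independent, and each is uniformly distributed among the sets of heavy agents of its size.
The probability $\pi$ that $Y_{i'}\cap Z_j=\emptyset$ is therefore unchanged if we condition on either one of the two sets.
Since $|Z_j|\le7\xi h$ and $|Y_{i'}|\le7\log n\le h/8$,
\[
\pi\ge(1-8\xi)^{7\log n}\ge n^{-1/80}.
\]
The number of unallocated chores is $m'=(r-1-K_2x)n'\ge96xn'$.
By Lemma~\ref{lem:chernoff}, with high probability,
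\begin{equation}\label{eq:degrees}
|\Gamma(i')|\ge\pi m'/2\text{ for all }i',\quad\text{and every chore lies in at most }2\pi n'\text{ sets }\Gamma(i').
\end{equation}

\medskip\noindent\emph{Stage 2.}
For $x$ rounds, each light agent $i'$ picks from the unallocated part of $\Gamma(i')$.
To keep the process admissible, we offer her all unallocated chores instead if that part has size below $(n')^{1-\eta/2}$.
We claim that with high probability, no set $\Gamma(i')$ loses half of its chores.
As $\pi m'/4\ge(n')^{1-\eta/2}$, the exception then never applies.

Condition on the $V_{ij}$, and assume \eqref{eq:degrees}.
Consider a step before which no set has lost half of its chores, and let $i''$ be the picker.
Each chore on her menu was on all her earlier menus, so her pick is uniform on the menu by Lemma~\ref{lem:exposure}(a).
It falls in a given $\Gamma(i')$ with probability at most $4|\Gamma(i')\cap\Gamma(i'')|/(\pi m')$.
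By \eqref{eq:degrees}, the sum of these bounds over all steps of the stage is at most
\[
x\cdot\frac{4\cdot2\pi n'\,|\Gamma(i')|}{\pi m'}\le\frac{|\Gamma(i')|}{12}.
\]
The version of Lemma~\ref{lem:chernoff} for dependent summands now applies.
It shows that $\Gamma(i')$ is among the first sets to lose half of their chores with probability at most $2^{-|\Gamma(i')|/2}$.
A union bound over $i'$ proves the claim.

\medskip\noindent\emph{Stage 3.}
The light agents play round-robin rounds until each holds $r-2$ chores.
The three stages form an admissible process with the required property.
\end{proof}

Lemmas~\ref{lem:small-t} and~\ref{lem:large-t} prove Theorem~\ref{thm:general}(a) with $C=2K$.

\section{Discussion}

The number of chores needed for envy-freeness is governed by the lower tail of the distribution.
In particular, the advantage of chores over goods found by \citet{MS25} depends on the presence of very cheap chores.
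For costs uniform on $[a,1]$, the bound $2n$ holds at $a=0$, while for every fixed $a\in(0,1)$ the threshold is $(1+o(1))\,n\log n/\log\log n$, the same order as for goods.

Theorem~\ref{thm:divisible} carries over to goods, and so removes the tail assumption from the existence theorem of \citet{MS20}.
For $r=O(\log n)$, our bundles all have the same size, so we may replace each utility $u$ by the disutility $1-u$.
For larger $r$, the proof of Lemma~\ref{lem:large} applies with maxima in place of minima.

Some questions are not settled here.
When $\sigma(n)\to1$, as for the uniform distribution on $[0,1]$, our results do not locate the threshold between $n$ and $2n$.
More generally, a window of width $n$ remains when $\sigma(n)$ tends to an integer.
We have also not determined the thresholds for small remainders such as $k=\sqrt n$, which lie between the settings of Theorem~\ref{thm:divisible} and Theorem~\ref{thm:regular}(b).

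\end{document}
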